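# Dudeney's round table problem for an odd number of people

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudeney asked whether $n$ people can be seated at a round table on $\binom{n-1}{2}$ occasions so that everybody sits between every pair of the others exactly once. The case of even $n$ was settled in 1993. We give an explicit construction for odd $n$ and conclude that such seatings exist for every $n\ge 3$.

## 1 Introduction

A *2-path* is a path $xyz$ on three vertices, where $xyz$ and $zyx$ are not distinguished. A *Dudeney set* of order $n$ is a family of Hamilton cycles of $K_n$ such that every 2-path lies in exactly one of them. There are $n\binom{n-1}{2}$ 2-paths and a Hamilton cycle contains $n$ of them, so a Dudeney set has $\binom{n-1}{2}$ members. Reading the cycles as seatings, we arrive at the round table problem, which appears as Problem 273 in Dudeney's book [3] of 1917.

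**Question 1.1.** Is there a Dudeney set of order $n$ for every $n\ge3$?

If $K_n$ has a 1-factorization in which any two factors form a Hamilton cycle, then these cycles are a Dudeney set. This covers $n=p+1$ and $n=2p$ for odd primes $p$. Nakamura, Kiyasu and Ikeno [9] solved the case $n=p^k+1$ for all prime powers, and Kobayashi, Kiyasu and Nakamura [6] eventually settled all even $n$.

Much less is known for odd $n$. Heinrich, Kobayashi and Nakamura [4] treated $n=p+2$ when $2$ is a primitive root modulo the prime $p$, and further classes of primes were added in [5, 8]. As far as we are aware, the only other solved odd orders are $n=2^k+1$ and finitely many sporadic values, so the solved odd orders have density zero. For general odd $n$ it was known that the 2-paths can be covered exactly twice by Hamilton cycles [7].

Our main result answers Question 1.1.

**Theorem 1.2.** *A Dudeney set of order $n$ exists for every $n\ge3$.*

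What we construct is the following.

**Theorem 1.3.** *Let $n\ge25$ be odd and $n\neq31$. Then there is a Dudeney set of order $n$ that is invariant under a permutation with two fixed points and one cycle of length $n-2$.*

Theorem 1.2 follows from Theorem 1.3 and two published results. Dudeney sets exist for all even $n\ge4$ by [6]. By [4], they exist for all $3\le n\le 50$ outside $\{27,29,35,37,41,47\}$, and in particular for all odd $n\le23$ and for $n=31$.

Our construction resembles the scheme by which Parczyk, Rathke and Szabó [10] determined the maximum diameter of 2-dimensional simplicial complexes. They describe a strip of triangles by a sequence of labels and a $0/1$ layout, and obtain almost all of it from a generating sequence in a cyclic group. This sequence is made to miss a few residues. They then cut the periodic structure open and use the missing residues, together with a piece of constant size, to take in the vertices outside the group.

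We work with strips whose cells are blocks of four vertices. Our generating sequence is Walecki's zig-zag (see [1]) with its first term deleted. The residue freed in this way provides the last four or five cycles that we need.

The idea of adding a vertex to a cyclic solution built from the standard 1-factorization goes back to [4, 5, 8]. Those papers rely on any two factors forming a Hamilton cycle, which is why $n-2$ has to be prime there. We keep just one factor, merge half of the others into a single graph, and decompose this graph anew.

Theorem 1.3 is proved in Section 2, and Section 3 contains some further remarks. The bookkeeping for the two pieces of constant size is in Appendix A.

## 2 Proof of Theorem 1.3

In Section 2.1 we reduce the theorem to finding $(n-1)/2$ Hamilton cycles that cover one explicit graph. Section 2.2 describes this graph in terms of blocks and introduces strips. The generating sequence is given in Section 2.3. Sections 2.4 and 2.5 complete the construction for $n\equiv1$ and $n\equiv3\pmod 4$, respectively.

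### 2.1 Base cycles

Write $n=2q+3$ and $m=2q+1$, and take the vertex set $V=\mathbb Z_m\cup\{\infty,\omega\}$. The translations of $\mathbb Z_m$ act on $V$ and fix $\infty$ and $\omega$. For $s\in\mathbb Z_m$ let
$$F_s=\big\{\{x,y\}: x,y\in\mathbb Z_m,\ x\ne y,\ x+y=s\big\}\cup\big\{\{s/2,\infty\}\big\}.$$
These perfect matchings partition the edges of the complete graph on $V\setminus\{\omega\}$. Translation by $t$ maps $F_s$ to $F_{s+2t}$. We call the edges of $F_0$ *couples*.

The set $S=\{2,4,\dots,2q\}\subseteq\mathbb Z_m$ contains exactly one of $s$ and $-s$ for each $s\neq0$. Let $G$ be the graph on $V$ consisting of the matchings $F_s$ with $s\in S$ and of all edges at $\omega$.

**Definition 2.1.** A family of $q+1$ Hamilton cycles on $V$ is a *base* if the following hold.

1. Each of the cycles contains all couples.
2. Each edge of $G$ lies in at least one of the cycles.
3. For each $s\in S$ there is a cycle in which the two neighbours of $\omega$ lie in $\mathbb Z_m$ and differ by $\pm s$.

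**Proposition 2.2.** *The translates of the cycles of a base form a Dudeney set of order $n$.*

*Proof.* Counted with multiplicity, there are $m(q+1)=\binom{n-1}{2}$ translates. Hence it suffices to cover each 2-path at least once. That is, we must show that each 2-path has a translate in some cycle of the base.

Consider first a 2-path $xyz$ that avoids $\omega$. We have $xy\in F_s$ and $yz\in F_t$ with $s\ne t$. After possibly reversing the path, we may assume $t-s\in S$. Translation by $-s/2$ turns $xy$ into a couple and $yz$ into an edge of $G$. Some cycle of the base contains this edge by condition 2, and it contains the couple by condition 1.

The same argument applies to a 2-path $xy\omega$, once $xy$ has been translated to a couple.

For a 2-path $x\omega z$ with $x,z\in\mathbb Z_m$ we use condition 3, since two pairs with the same difference up to sign are translates of each other. Finally, all 2-paths $x\omega\infty$ are translates of each other, and one of them lies in the cycle containing the edge $\omega\infty$. ∎

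### 2.2 Blocks and strips

Let $g=\lfloor (q-1)/2\rfloor$. Thus $n=4g+5$ if $q$ is odd and $n=4g+7$ if $q$ is even. The assumption of Theorem 1.3 gives $g\ge5$, and $g\ne6$ if $q$ is even.

We represent $\mathbb Z_m$ by the integers $-q,\dots,q$. For $1\le j\le g$, *block $j$* consists of the four vertices
$$a_j=-(2j-1),\qquad A_j=2j-1,\qquad b_j=2j,\qquad B_j=-2j.$$
We call $a_jA_j$ its *odd couple* and $b_jB_j$ its *even couple*. The vertices outside the blocks are $0,\infty,\omega$, the couple
$$c=-(2g+1),\qquad C=2g+1,$$
and, if $q$ is even, the couple
$$d=2g+2,\qquad D=-(2g+2).$$
We refer to the vertices $a_j,b_j,c,d$ as *small* and to $A_j,B_j,C,D$ as *capital*.

**Lemma 2.3.** *The edges of $G$ that avoid $\omega$ are the following, where those involving $d$ or $D$ are present only for even $q$.*

- (G1) *For $i<k$, all edges from $\{A_k,B_k\}$ to $\{a_i,A_i\}$ and all edges from $\{a_k,b_k\}$ to $\{b_i,B_i\}$.*
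- (G2) *For each $j$, the edges $a_jB_j,\ A_jB_j,\ 0a_j,\ 0b_j,\ \infty A_j,\ \infty b_j$.*
- (G3) *For each $j$, the edges $Ca_j,\ CA_j,\ cb_j,\ cB_j$ and $Da_j,\ DA_j,\ db_j,\ dB_j$.*
- (G4) *The edges $0c,\ \infty C$ and $0d,\ \infty d,\ Dc,\ DC$.*

*Proof.* An integer $t$ with $|t|\le2q$ represents an element of $S$ if and only if it is positive and even, or negative and odd. Hence $x\infty\in G$ if and only if $x>0$.

If $|x|>|y|$, then $x+y$ has the sign of $x$. So for capital $x$ we have $xy\in G$ exactly when $y$ is odd, and for small $x$ we have $xy\in G$ exactly when $y$ is even. This gives the list. ∎

The two *sides* of block $j$ are
$$X_j=\{a_j,B_j\}\qquad\text{and}\qquad Y_j=\{A_j,b_j\}.$$
For a side $T$ we write $\overline T$ for the other side of the same block. Every side contains one vertex of each of the two couples. It also contains one small and one capital vertex.

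The set of edges of $G$ between two sides $T,T'$ of different blocks is called a *band* and is denoted by $TT'$. By (G1), the eight edges between blocks $i<k$ split into four bands:
$$\begin{aligned}
X_iX_k&=\{a_iB_k,\ B_ia_k\}, &\qquad X_iY_k&=\{a_iA_k,\ B_ib_k\},\\
Y_iX_k&=\{A_iB_k,\ b_ia_k\}, &\qquad Y_iY_k&=\{A_iA_k,\ b_ib_k\}.
\end{aligned}\tag{1}$$
Each band is a perfect matching between its two sides. The bands $X_iX_k$ and $Y_iY_k$ have *type 0*, and the other two have *type 1*.

The two bands that meet the higher block in $X_k$ are *crossing*: their edges join an odd couple to an even couple. The edges of the other two bands join couples of the same parity.

**Definition 2.4.** Let $i_1,\dots,i_r$ be distinct blocks, $r\geq 2$. The pairs $\{i_t,i_{t+1}\}$ are the *steps* of this sequence. A *strip* along the sequence consists of the couples of these blocks and one band for each step, where the two bands at an inner block meet it in different sides. The sides of $i_1$ and $i_r$ that no band meets are the *initial side* and the *final side*.

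A strip is the union of two disjoint paths from its initial side to its final side, which we call its *strands*. Together they cover the blocks of the strip.

To *cap* a strip with the couple $cC$, we add this couple, join $C$ to the odd vertex of the final side, and join $c$ to the even vertex. The result is a single path whose two ends form the initial side. Capping with $dD$ is defined in the same way. If both sides of block $j$ are capped, in two different strips, then all four edges of (G3) between block $j$ and the capping couple are used.

**Observation 2.5.** *Prescribe a type for each step of a sequence of distinct blocks. For each choice of the initial side there is exactly one strip with these types. The two strips together contain both bands of the prescribed type at each step, and their final sides are different. Changing the type of one step interchanges their final sides.*

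Indeed, the side by which a strip leaves a block and the type of the step determine the side by which it enters the next block. This in turn determines the side by which it leaves that block.

### 2.3 The generating sequence

From now on block indices are read modulo $g$, except that "higher" and the inequality in (1) refer to the representatives $1,\dots,g$. A pair of blocks is *consecutive* if it has the form $\{i,i+1\}$, and *distant* otherwise. In particular, $\{g,1\}$ is consecutive.

Our generating sequence is $(-1,1,-2,2,-3,\dots)$, stopped after $g-1$ terms. Its translate
$$Z_j=(j-1,\ j+1,\ j-2,\ j+2,\ \dots)$$
lists every block except $j$ exactly once. Let $j'$ be its last term, and let $Z_j^-$ be $Z_j$ without this term. The map $j\mapsto j'$ is a translation of $\mathbb Z_g$.

**Lemma 2.6.**

1. *Each consecutive pair is a step of exactly one $Z_j$, and it is the last one. It leads from $j'-\varepsilon$ to $j'$, where $\varepsilon=(-1)^g$.*
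2. *Each distant pair is a step of exactly two of the sequences $Z_j^-$.*
3. *The sequences $Z_j$ and $Z_{j+1}$ have no common step.*

*Proof.* The successive differences of $Z_j$ are $2,-3,4,\dots,(-1)^{g-1}(g-1)$. Only the last one is $\pm1$ modulo $g$, and it equals $\varepsilon$. This proves the first part.

A pair at cyclic distance $t$ with $2\le t<g/2$ is a translate of each of the two steps with differences $\pm t$ and $\pm(g-t)$, in exactly one way. A pair at distance $g/2$ is a translate of one step in two ways. No sequence repeats a term, so the two occurrences lie in different sequences. This proves the second part.

The two terms of a step of $Z_j$ add up to $2j$ or $2j-1$. As $g\ge5$, the third part follows. ∎

A *layout* assigns a type to every step of every $Z_j^-$, such that the two occurrences of each distant pair get different types. For each distant pair we are free to decide which occurrence gets type 0. By Observation 2.5, a layout gives two strips along each $Z_j^-$, and Lemma 2.6 yields the following.

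**Observation 2.7.** *For any layout, these $2g$ strips contain every edge of $G$ between distant blocks.*

In both constructions below, the two strips of $Z_j$ with $2\le j\le g$ are completed to Hamilton cycles $H_j^X$ and $H_j^Y$. The neighbours of $\omega$ will be $B_{j-1},b_j$ in the first and $A_{j-1},a_j$ in the second. Their differences are $4j-2$ and $4j-4$, so these cycles satisfy condition 3 of Definition 2.1 for
$$s=4,6,\dots,4g-2.\tag{2}$$
The pattern cannot be continued to $j=1$, because the blocks $g$ and $1$ are far apart in $\mathbb Z_m$. This is where we cut the periodic structure. The two strips of $Z_1$ and the unused bands between consecutive blocks are then glued into the remaining cycles.

### 2.4 The construction for $n=4g+5$

Here $q=2g+1$ and $m=4g+3$, and we need $2g+2$ cycles. Put $w=g-1$, so that $Z_1=(g,2,w,\dots)$.

Choose a layout in which the step $\{g,2\}$ of $Z_1$ has type 1 and the step $\{2,w\}$ of $Z_1$ has type 0. We also assign a type to the last step of each $Z_j$. It is 1 if this step is $\{g,1\}$, $\{1,2\}$ or $\{2,3\}$, and 0 otherwise.

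Cap the two strips along each $Z_j$ with $cC$. This gives a path $U_j^X$ with ends $a_{j-1},B_{j-1}$ and a path $U_j^Y$ with ends $A_{j-1},b_{j-1}$. Each of them covers $c$, $C$ and all blocks except $j$. Every side of every block has been capped, so these paths contain all edges of (G3).

For $2\le j\le g$ define the Hamilton cycles
$$\begin{aligned}
H_j^X&=U_j^X\cup(B_{j-1},\omega,b_j,B_j,a_j,A_j,\infty,0,a_{j-1}),\\
H_j^Y&=U_j^Y\cup(A_{j-1},\omega,a_j,A_j,B_j,b_j,\infty,0,b_{j-1}).
\end{aligned}$$
Apart from couples, the two added paths consist of the edges
$$\begin{aligned}
&\omega a,\ \omega b,\ aB,\ AB,\ \infty A,\ \infty b&&\text{at block }j,\\
&\omega A,\ \omega B,\ 0a,\ 0b&&\text{at block }j-1.
\end{aligned}\tag{3}$$
For a fixed block, the two lines of (3) together list all its edges in (G2) and all its edges to $\omega$. So among these edges we still miss only the first line at block 1 and the second line at block $g$.

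We now glue the last four cycles. By the choice of the layout, $U_1^Y$ starts with the bands $X_gY_2$ and $X_2X_w$. Deleting the blocks $g$ and $2$ from it leaves a path $U'$ with ends $a_w,B_w$.

Let $R_3$ be the strip along $1,2,\dots,g$ with the bands
$$Y_1Y_2,\quad X_2X_3,\quad Y_3X_4,\quad Y_4X_5,\quad\dots,\quad Y_wX_g.$$
Its initial side is $X_1$ and its final side is $Y_g$.

Let $R_4$ be the strip along $2,3,\dots,w$ with the bands
$$Y_2Y_3,\quad X_3Y_4,\quad X_4Y_5,\quad\dots,\quad X_{w-1}Y_w.$$
None of these is crossing, so one strand of $R_4$ runs from $a_2$ to $a_w$ and the other from $B_2$ to $B_w$. Define
$$\begin{aligned}
W_1&=U'\cup(B_w,b_g,B_g,A_2,a_2,B_1,b_1,\infty,0,\omega,a_1,A_1,A_g,a_g,b_2,B_2,a_w),\\
W_2&=U_1^X\cup(B_g,a_1,A_1,B_1,b_1,\omega,\infty,0,a_g),\\
W_3&=R_3\cup(a_1,B_1)\cup(A_g,\omega,c,C,\infty,0,b_g),\\
W_4&=R_4\cup(a_2,B_w)\cup(B_2,a_1,A_1,\infty,0,c,C,\omega,B_g,b_g,b_1,B_1,a_g,A_g,a_w).
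\end{aligned}$$
For example, when $n=25$ the cycle $W_4$ is
$$(-4,-1,1,\infty,0,-11,11,\omega,-10,10,2,-2,-9,9,-7,7,-5,5,3,-3,-8,8,-6,6,4).$$

*Proof of Theorem 1.3 for $n=4g+5$.* We show that the $2(g-1)+4=q+1$ cycles $H_j^X,H_j^Y,W_1,\dots,W_4$ form a base.

In $W_1$ and $W_2$ a path is closed up through all the vertices it misses. In $W_3$ the two strands are joined to each other at both ends. In $W_4$ each added path leads from the end of one strand to the start of the other. So all four are Hamilton cycles, and they contain all couples.

Appendix A.1 verifies that they contain every edge of $G$ missed by the cycles $H_j^X$ and $H_j^Y$.

The neighbours of $\omega$ in $W_1,W_3,W_4$ are $\{0,a_1\}$, $\{A_g,c\}$ and $\{B_g,C\}$. Their differences are $1\equiv-(4g+2)$, $4g$ and $4g+1\equiv-2$ modulo $m$. Together with (2), this accounts for all of $S$. Proposition 2.2 completes the proof. ∎

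### 2.5 The construction for $n=4g+7$

Now $q=2g+2$ and $m=4g+5$, and we need $2g+3$ cycles. To make room for the additional couple, only one of the two strips along $Z_j^-$ will be continued to the last block $j'$. This leaves three bands, instead of two, between consecutive blocks.

Fix a layout. We call one of the two strips along $Z_j^-$ *long* and the other *short*. For $2\le j\le g$ the long strip is the one with initial side $X_{j-1}$. For $j=1$ it is the one with initial side $Y_g$.

Each block $i$ is the last block of exactly one long strip. Let $T_i$ be the final side of this strip. The corresponding short strip has final side $\overline{T_i}$.

Extend the long strip by the band $T_i\overline{T_{i+\varepsilon}}$ and the couples of block $i+\varepsilon$. By Lemma 2.6 it is now a strip along $Z_j$, and its final side is $T_{i+\varepsilon}$. After all these extensions, every side of every block is still the final side of exactly one strip.

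Cap all $2g$ strips with $dD$. This uses all edges of (G3) at $d$ and $D$. Let $P_j$ and $Q_j$ be the paths obtained from the long and the short strip of $Z_j$. The path $P_j$ covers all blocks except $j$, and $Q_j$ covers all blocks except $j$ and $j'$.

There is one extension band between any two consecutive blocks, and the two extension bands at a block meet it in different sides. We can therefore write these bands as
$$\overline{E_{i-1}}\,E_i\qquad(i\in\mathbb Z_g),$$
where $E_i=\overline{T_i}$ if $\varepsilon=1$ and $E_i=T_i$ if $\varepsilon=-1$.

We may choose the layout so that
$$E_1=X_1\qquad\text{and}\qquad E_g=Y_g.\tag{4}$$
Indeed, $T_g$ and $T_1$ are final sides of strips along $Z_j^-$ and $Z_{j+1}^-$ for some $j$. These two sequences have no common step. By Observation 2.5, we can change either final side without affecting the other by interchanging the two types of one distant pair.

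For $2\le j\le g$ define the Hamilton cycles
$$\begin{aligned}
H_j^X&=P_j\cup(B_{j-1},\omega,b_j,B_j,c,C,a_j,A_j,\infty,0,a_{j-1}),\\
H_j^Y&=Q_j\cup(A_{j-1},\omega,a_j,A_j,B_j,b_j,0,\infty,b_{j'},B_{j'},a_{j'},A_{j'},C,c,b_{j-1}).
\end{aligned}$$
Apart from couples, the added paths consist of the edges
$$\begin{aligned}
&\omega a,\ \omega b,\ AB,\ 0b,\ \infty A,\ Ca,\ cB&&\text{at block }j,\\
&aB,\ \infty b,\ CA&&\text{at block }j',\\
&\omega A,\ \omega B,\ 0a,\ cb&&\text{at block }j-1.
\end{aligned}\tag{5}$$
For a fixed block, the three lines together list all its edges in (G2) and all its edges to $\omega$, $c$ and $C$. Among these edges we still miss only the first line at block 1, the second line at block $1'$, and the third line at block $g$.

Next we arrange the unused bands between the blocks $2,\dots,g$ into three strips. Two of them need an odd number of crossings, which the following lemma allows us to achieve.

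**Lemma 2.8.** *Let $g=5$ or $g\ge7$, and let $\tau\in\{0,1\}$. There is a word $\kappa_2\kappa_3\cdots\kappa_g$ over $\{3,4,5\}$ with $\kappa_2=3$, $\kappa_g=4$ and no two equal adjacent letters, in which the number of 3s and the number of 5s are both congruent to $\tau$ modulo 2.*

*Proof.* For $g=5$ take $3434$ or $3454$. For $g=8$ take $3543454$ or $3535354$. Putting $35$ in front of a word increases $g$ by two and changes both parities. ∎

Apply the lemma with $\tau\equiv1+|\{2\le i\le g: E_i=Y_i\}|\pmod 2$. For $t\in\{3,4,5\}$ and $2\le i\le g$, put
$$E_i^t=\begin{cases}E_i&\text{if }\kappa_i=t,\\ \overline{E_i}&\text{otherwise.}\end{cases}$$
Let $R_t$ be the strip along $2,\dots,g$ with the bands $\overline{E_{i-1}^t}\,E_i^t$ for $3\le i\le g$.

Write $E_2=\{u',v'\}$ and $\overline{E_2}=\{u,v\}$, where $u$ and $u'$ are the capital vertices.

**Lemma 2.9.**

1. *For $3\le i\le g$, the strips $R_3,R_4,R_5$ contain the three bands between blocks $i-1$ and $i$ other than the extension band.*
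2. *The strip $R_4$ has initial side $\{u,v\}$ and final side $\{a_g,B_g\}$.*
3. *The strands of $R_3$ run from $u'$ to $b_g$ and from $v'$ to $A_g$. The strands of $R_5$ run from $u$ to $b_g$ and from $v$ to $A_g$.*

*Proof.* Since $\kappa_{i-1}\ne\kappa_i$, the strip with index $\kappa_{i-1}$ uses the band $\overline{E_{i-1}}\,\overline{E_i}$. The strip with index $\kappa_i$ uses $E_{i-1}E_i$, and the third strip uses $E_{i-1}\overline{E_i}$. This proves the first part.

The initial side of $R_t$ is $E_2^t$ and its final side is $\overline{E_g^t}$. From $\kappa_2=3$, $\kappa_g=4$ and (4) we obtain the second part. We also see that $R_3$ and $R_5$ have the initial sides claimed, and that both have final side $Y_g=\{A_g,b_g\}$.

Let $t\in\{3,5\}$ and follow the strand of $R_t$ that starts at the capital vertex of $E_2^t$. It starts in the even couple if and only if $E_2^t=X_2$. For $i\ge3$, it changes parity on entering block $i$ if and only if $E_i^t=X_i$. Modulo 2,
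$$|\{2\le i\le g:E_i^t=X_i\}|\equiv|\{2\le i\le g:E_i=Y_i\}|+|\{i:\kappa_i=t\}|\equiv1.$$
Hence this strand ends in the even couple of block $g$, that is, at $b_g$. The other strand ends at $A_g$. ∎

Write $f=1'$ for the last term of $Z_1$. The path $Q_1$ has ends $a_g,B_g$, and $P_1$ has ends $A_g,b_g$. Define
$$\begin{aligned}
W_1&=Q_1\cup(a_g,b_1,B_1,c,C,A_f,a_f,B_f,b_f,\infty,0,\omega,a_1,A_1,B_g),\\
W_2&=P_1\cup(A_g,A_1,a_1,C,c,0,\infty,\omega,b_1,B_1,b_g),\\
W_3&=R_3\cup(u',a_1,A_1,\infty,0,d,D,C,c,\omega,A_g)\cup(v',B_1,b_1,b_g),\\
W_4&=R_4\cup(u,a_1,A_1,B_1,b_1,v)\cup(B_g,\omega,d,D,c,C,\infty,0,a_g),\\
W_5&=R_5\cup(u,A_1,a_1,A_g)\cup(v,B_1,b_1,0,\infty,d,D,\omega,C,c,b_g).
\end{aligned}$$

*Proof of Theorem 1.3 for $n=4g+7$.* We show that the $2(g-1)+5=q+1$ cycles $H_j^X,H_j^Y,W_1,\dots,W_5$ form a base.

In $W_1$ and $W_2$ a path is closed up through all the vertices it misses. In $W_4$ the two strands are joined to each other at both ends. In $W_3$ and $W_5$, by Lemma 2.9, each added path joins the start of one strand to the end of the other. So all five are Hamilton cycles, and they contain all couples.

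Appendix A.2 verifies that they contain every edge of $G$ missed by the cycles $H_j^X$ and $H_j^Y$.

The neighbours of $\omega$ in $W_1,W_3,W_4,W_5$ are $\{0,a_1\}$, $\{A_g,c\}$, $\{B_g,d\}$ and $\{C,D\}$. Their differences are $1\equiv-(4g+4)$, $4g$, $4g+2$ and $4g+3\equiv-2$ modulo $m$. Together with (2), this accounts for all of $S$, and Proposition 2.2 applies. ∎

This proves Theorem 1.3, and with it Theorem 1.2.

## 3 Concluding remarks

**The number of solutions.** In both constructions, the types of all but two of the $g(g-3)/2$ distant pairs can be chosen freely. Different layouts give different Dudeney sets. Indeed, for $j\ge2$ the cycle $H_j^Y$ is the only member containing the 2-path $A_{j-1}\,\omega\,a_j$, and it shows the types along $Z_j^-$. These types determine the layout. Dividing by $n!$, we obtain at least $2^{n^2/32-O(n\log n)}$ pairwise non-isomorphic Dudeney sets of each large odd order $n$.

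**Small orders.** For odd $n\le23$ and for $n=31$ we rely on [4]. The order 31 is excluded from Theorem 1.3 only because Lemma 2.8 fails for $g=6$ and $\tau=1$. We have not determined for which of these orders a base in the sense of Definition 2.1 exists.

**Tight Hamilton cycles.** If we forget which vertex of a 2-path is its centre, we are led to the conjecture of Bailey and Stevens [2] in the 3-uniform case. It states that the complete 3-uniform hypergraph on $n$ vertices decomposes into tight Hamilton cycles whenever $3\nmid n$. Fixing a matching in each cycle again turns this into a question about graphs. However, one then has to select a centre for every triple, in such a way that the resulting graphs are regular. It would be interesting to know whether such a selection can be made with a block structure like that of Lemma 2.3.

## References

[1] B. Alspach, The wonderful Walecki construction, *Bull. Inst. Combin. Appl.* 52 (2008), 7–20.

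[2] R. F. Bailey and B. Stevens, Hamiltonian decompositions of complete $k$-uniform hypergraphs, *Discrete Math.* 310 (2010), 3088–3095.

[3] H. E. Dudeney, *Amusements in Mathematics*, Nelson, London, 1917.

[4] K. Heinrich, M. Kobayashi and G. Nakamura, Dudeney's round table problem, *Discrete Math.* 92 (1991), 107–125.

[5] M. Kobayashi, J. Akiyama and G. Nakamura, On Dudeney's round table problem for $p+2$, *Ars Combin.* 62 (2002).

[6] M. Kobayashi, Z. Kiyasu and G. Nakamura, A solution of Dudeney's round table problem for an even number of people, *J. Combin. Theory Ser. A* 63 (1993), 26–42.

[7] M. Kobayashi, N. Mutoh, Z. Kiyasu and G. Nakamura, Double coverings of 2-paths by Hamilton cycles, *J. Combin. Des.* 10 (2002), 195–206.

[8] M. Kobayashi, N. Mutoh, Z. Kiyasu and G. Nakamura, New series of Dudeney sets for $p+2$ vertices, *Ars Combin.* 65 (2002).

[9] G. Nakamura, Z. Kiyasu and N. Ikeno, Solution of the round table problem for the case of $p^k+1$ persons, *Comment. Math. Univ. St. Pauli* 29 (1980).

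[10] O. Parczyk, S. Rathke and T. Szabó, The maximum diameter of 2-dimensional simplicial complexes, arXiv preprint, November 2025.

## Appendix A: Checking the edges

### A.1 Check for $n=4g+5$

We list the edges of $G$ that are not in any of $H_j^X$, $H_j^Y$ ($2\le j\le g$), $U_1^X$ and $U'$.

- By Observation 2.7, the only ones between distant blocks are the two bands deleted from $U_1^Y$.
- Between consecutive blocks, the bands of type 0 remain on $\{g,1\}$, $\{1,2\}$ and $\{2,3\}$. The bands of type 1 remain on the other consecutive pairs.
- The rest are the two missing lines of (3), the edges of (G4), and the edges from $\omega$ to vertices outside the blocks.

For $2\le i\le w-1$, the two remaining bands on $\{i,i+1\}$ lie in $R_3$ and $R_4$. The table shows where all the other edges occur.

| Edges | $W_1$ | $W_2$ | $W_3$ | $W_4$ |
|---|---|---|---|---|
| $Y_2X_g$ | $A_2B_g,\ b_2a_g$ | | | |
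| $X_2X_w$ | $B_2a_w$ | | | $a_2B_w$ |
| type 0 on $\{1,2\}$ | $B_1a_2$ | | $A_1A_2,\ b_1b_2$ | $a_1B_2$ |
| type 1 on $\{w,g\}$ | $B_wb_g$ | | $A_wB_g,\ b_wa_g$ | $a_wA_g$ |
| type 0 on $\{1,g\}$ | $A_1A_g$ | $a_1B_g$ | | $B_1a_g,\ b_1b_g$ |
| (3) at block 1 | $\omega a_1,\ \infty b_1$ | $\omega b_1,\ A_1B_1$ | $a_1B_1$ | $\infty A_1$ |
| (3) at block $g$ | | $0a_g$ | $\omega A_g,\ 0b_g$ | $\omega B_g$ |
| (G4) | | | $\infty C$ | $0c$ |
| other edges at $\omega$ | $\omega0$ | $\omega\infty$ | $\omega c$ | $\omega C$ |

### A.2 Check for $n=4g+7$

The paths $P_j$ and $Q_j$ contain all edges between distant blocks, all extension bands, and all edges between the blocks and $d,D$. By Lemma 2.9, the strips $R_3,R_4,R_5$ contain the other bands on $\{i-1,i\}$ for $3\le i\le g$.

By (4), the extension band on $\{1,2\}$ is $Y_1E_2=\{A_1u',\,b_1v'\}$, and the one on $\{1,g\}$ is $X_1X_g=\{a_1B_g,\,B_1a_g\}$. So six edges remain on each of these two pairs.

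We also still need the three missing lines of (5), the edges of (G4), and the edges from $\omega$ to vertices outside the blocks. The table shows where they occur.

| Edges | $W_1$ | $W_2$ | $W_3$ | $W_4$ | $W_5$ |
|---|---|---|---|---|---|
| on $\{1,2\}$ | | | $a_1u',\ B_1v'$ | $a_1u,\ b_1v$ | $A_1u,\ B_1v$ |
| on $\{1,g\}$ | $A_1B_g,\ b_1a_g$ | $A_1A_g,\ B_1b_g$ | $b_1b_g$ | | $a_1A_g$ |
| (5) at block 1 | $\omega a_1,\ cB_1$ | $\omega b_1,\ Ca_1$ | $\infty A_1$ | $A_1B_1$ | $0b_1$ |
| (5) at block $f$ | $a_fB_f,\ \infty b_f,\ CA_f$ | | | | |
| (5) at block $g$ | | | $\omega A_g$ | $\omega B_g,\ 0a_g$ | $cb_g$ |
| (G4) | | $0c$ | $0d,\ DC$ | $Dc,\ \infty C$ | $\infty d$ |
| other edges at $\omega$ | $\omega0$ | $\omega\infty$ | $\omega c$ | $\omega d$ | $\omega C,\ \omega D$ |
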